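# Four translates: a short proof that odd reciprocal-power Bernoulli convolutions have no Fourier frame

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Song and Wang proved that the Bernoulli convolution with ratio $\rho<1/2$ has no Fourier frame when some power of $1/\rho$ is an odd integer $B$. This includes the middle-third Cantor measure. We give a self-contained proof of about half a page. We cut the measure into four translates of one piece, and use the parity of $B$ only through the identity $1+(-1)^B=0$. The same argument gives short proofs of the later $N$-digit extensions by Fu–Wang and Wang–Tang.

## 1. Introduction

Let $\mu$ be a Borel probability measure on $\mathbb R$. For $h\in L^2(\mu)$, write $\|h\|$ for its norm and put
$$
\widehat h(\lambda)=\int h(x)e^{-2\pi i\lambda x}\,d\mu(x).
$$
In particular, $\widehat{\mathbf 1}$ is the Fourier transform of $\mu$. We say that $L^2(\mu)$ admits a *Fourier frame* if there are a countable set $\Lambda\subset\mathbb R$ and constants $0<A\le C<\infty$ such that
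$$
A\|h\|^2\le\sum_{\lambda\in\Lambda}|\widehat h(\lambda)|^2\le C\|h\|^2
\qquad\text{for all }h\in L^2(\mu).
\tag{1}
$$
We consider the Bernoulli convolution
$$
\mu_{\rho,d}=\mathop{\ast}_{j=1}^{\infty}\tfrac12\bigl(\delta_{-d\rho^j/2}+\delta_{d\rho^j/2}\bigr).
$$

**Theorem 1** (Fu–Song–Wang [4]). *Let $0<\rho<1/2$ and $d>0$. Suppose that $\rho^{-m}=B$ for an integer $m\ge1$ and an odd integer $B\ge3$. Then $L^2(\mu_{\rho,d})$ admits no Fourier frame.*

### Previous work

Jorgensen and Pedersen [6] showed that the middle-third Cantor measure has no orthonormal basis of exponentials. Strichartz [7] asked whether it has a Fourier frame. In July 2026 two independent papers showed that it does not. De Dios Pont, Liehr and Taylor [1] proved the case $m=1$ of Theorem 1 using Haar functions. Fu, Song and Wang [4] proved the whole theorem using quotients of Fourier transforms of Walsh functions.

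Fu and Wang [5] then shortened the tail estimate in the quotient method and extended the theorem to $N$ consecutive digits and to frame measures. Wang and Tang [8] extended that method to certain rational values of $\rho^{-m}$. These are the proofs known to me.

### What is new

The contribution of this paper is a simpler proof of Theorem 1 in full. It rests on two observations.

1. We apply the upper frame bound to the indicator of the set where two suitable digits vanish. Its transform is a common factor of the other transforms in the proof, with polynomial cofactors. We therefore never expand $\widehat{\mathbf 1}$ as an infinite product or examine its zero set.
2. The earlier proofs compare the rates at which two trigonometric functions vanish or blow up, and then estimate a fourth power. Neither step is needed. It is enough that one polynomial vanishes at $-1$.

The table shows what this removes.

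| Step | Haar method [1] ($m=1$ only) | Quotient method [4, 5] | Section 2 |
|---|---|---|---|
| Transforms of test functions | Haar expansion, transfer to the circle, product formulas | Infinite products, by truncation and a limit | A sum of four terms |
| Zeros of $\widehat{\mathbf 1}$ | No separate treatment | A separate lemma, and conventions at poles | No separate treatment |
| Use of oddness | $\sin^2x\cos^2Bx\le B^2\cos^2x$ | Growth comparison near poles | $1+(-1)^B=0$ |
| Fourth-power estimate | Lower bound by Cauchy–Schwarz | Tail bound for the quotient | None |

The overall strategy comes from [1] and [4]: test the lower bound on the sign of a late digit, test the upper bound on a function of two digits, and finish by dominated convergence against $|\widehat{\mathbf 1}|^2$. Fixing the value of the earlier digit is implicit in the test polynomials of [1]. Our two cases correspond to small and large values of the quotient in [4]. Translated pieces of a measure were used to study frames by Dutkay and Lai [3]. No result from these papers is used below.

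## 2. Proof of Theorem 1

The measure $\mu=\mu_{\rho,d}$ is the law of
$$
X=d\sum_{j\ge1}\bigl(\varepsilon_j-\tfrac12\bigr)\rho^j,
$$
where the digits $\varepsilon_j$ are independent and uniform on $\{0,1\}$. Since $\rho<1/2$, we have $\rho^n>\sum_{j>n}\rho^j$. Thus $\varepsilon_n=1$ exactly when $X$ exceeds the sum of the first $n-1$ terms. By induction, each digit is a Borel function of $X$, and we regard it as an element of $L^2(\mu)$.

**Four translates.** For $n>m$, put
$$
f_n=(-1)^{\varepsilon_n},\qquad
g_n=\mathbf 1_{\{\varepsilon_n=\varepsilon_{n-m}=0\}},\qquad
z=e^{-2\pi i\lambda d\rho^n}.
$$
Then $\|f_n\|^2=1$ and $\|g_n\|^2=1/4$. Since $\rho^{n-m}=B\rho^n$, we can write
$$
X=Y+d\rho^n(\varepsilon_n+B\varepsilon_{n-m}),
$$
with $Y$ independent of $(\varepsilon_n,\varepsilon_{n-m})$. So, for $j,k\in\{0,1\}$, the event $(\varepsilon_n,\varepsilon_{n-m})=(j,k)$ contributes $z^{j+Bk}\,\widehat{g_n}(\lambda)$ to $\mathbb E\,e^{-2\pi i\lambda X}$. Adding the four contributions, first without and then with the signs $(-1)^j$, gives
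$$
\widehat{\mathbf 1}=(1+z)(1+z^B)\,\widehat{g_n},
\qquad
\widehat{f_n}=(1-z)(1+z^B)\,\widehat{g_n}.
\tag{2}
$$

**The contradiction.** Suppose that (1) holds. Since $B$ is odd, $1+w^B$ vanishes at $w=-1$. By continuity there is a $\delta>0$, independent of $n$ and $\lambda$, such that
$$
|(1-w)(1+w^B)|^2\le A/C\qquad\text{whenever }|1+w|<\delta.
$$
If $|1+z|<\delta$, then (2) gives $|\widehat{f_n}|^2\le (A/C)|\widehat{g_n}|^2$. If $|1+z|\ge\delta$, then (2) gives $\delta|\widehat{f_n}|\le|1-z|\,|\widehat{\mathbf 1}|$. Hence, at every $\lambda$,
$$
|\widehat{f_n}|^2\le\frac AC\,|\widehat{g_n}|^2+\delta^{-2}\,|1-z|^2\,|\widehat{\mathbf 1}|^2.
$$
Sum over $\Lambda$, using the lower bound in (1) for $f_n$ and the upper bound for $g_n$:
$$
A\le\frac A4+\delta^{-2}\sum_{\lambda\in\Lambda}
\bigl|1-e^{-2\pi i\lambda d\rho^n}\bigr|^2\,|\widehat{\mathbf 1}(\lambda)|^2.
$$
Each term of this series tends to $0$ as $n\to\infty$. Each is also at most $4|\widehat{\mathbf 1}(\lambda)|^2$, which is summable by (1). Dominated convergence gives $A\le A/4$, a contradiction. $\blacksquare$

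## 3. The same argument for other digit sets

The proof of Theorem 1 is complete. This section shows that the simplification also covers the extensions of that theorem in [5] and [8].

A positive Borel measure $\Gamma$ on $\mathbb R$ is a *frame measure* for $\mu$ if (1) holds with $\int|\widehat h|^2\,d\Gamma$ in place of the sum [2]. A Fourier frame corresponds to the counting measure on $\Lambda$.

**Proposition 2.** *Let $\mu$ be a Borel probability measure on $\mathbb R$. Let $S$ be a finite set of nonnegative integers containing $0$, and put $P(z)=\sum_{s\in S}z^s$. Assume the following.*

*(a) For arbitrarily small $t>0$, there is a Borel partition $(E_s)_{s\in S}$ of a set of full measure such that each $\mu|_{E_s}$ is the translate of $\mu|_{E_0}$ by $st$.*

*(b) Some nonzero polynomial $Q(z)=\sum_{s\in S}c_sz^s$ vanishes at $1$ and at every zero of $P$ on the unit circle. Multiplicities are ignored.*

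*Then $\mu$ has no frame measure.*

*Proof.* Suppose that $\Gamma$ is a frame measure with bounds $A$ and $C$. Scale $Q$ so that $\sum_s|c_s|^2=\#S$. By (b), the polynomial $(1-z)P(z)$ has no zero on the compact set where $|z|=1$ and $|Q(z)|^2\ge A/(2C)$. So there is a constant $K\ge0$ such that
$$
|Q(z)|^2\le\frac A{2C}+K\,|1-z|^2\,|P(z)|^2\qquad\text{for }|z|=1.
\tag{3}
$$

For $t$ as in (a), put $f=\sum_sc_s\mathbf 1_{E_s}$, $g=\mathbf 1_{E_0}$ and $z=e^{-2\pi i\lambda t}$. Then
$$
\|f\|=1,\qquad \|g\|\le1,\qquad
\widehat{\mathbf 1}=P(z)\,\widehat g,\qquad
\widehat f=Q(z)\,\widehat g.
$$
Multiply (3) by $|\widehat g|^2$ and integrate against $\Gamma$ to get
$$
A\le\frac A2+K\int|1-e^{-2\pi i\lambda t}|^2\,|\widehat{\mathbf 1}(\lambda)|^2\,d\Gamma(\lambda).
$$
Let $t\to0$ along a sequence of values allowed by (a). Since $\int|\widehat{\mathbf 1}|^2\,d\Gamma\le C$, dominated convergence gives $A\le A/2$, a contradiction. $\blacksquare$

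**Corollary 3** (Fu–Wang [5] for $b=1$; Wang–Tang [8] in general). *Let $N\ge2$ be an integer and let $0<\rho<1/N$. Let $\mu$ be the law of $X=\sum_{j\ge1}\varepsilon_j\rho^j$, where the $\varepsilon_j$ are independent and uniform on $\{0,\dots,N-1\}$. Suppose that $\rho^{-m}=a/b$ for positive integers $m,a,b$ with $b\mid N$ and $(N/b)\nmid a$. Then $\mu$ has no frame measure.*

*Proof.* Since $(N-1)\rho/(1-\rho)<1$, the digits are Borel functions of $X$, given recursively by
$$
\varepsilon_n=\Bigl\lfloor\rho^{-n}\Bigl(X-\sum_{j<n}\varepsilon_j\rho^j\Bigr)\Bigr\rfloor.
\tag{4}
$$
For $n>m$ and $t=\rho^n/b$, the digits in positions $n$ and $n-m$ contribute $(b\varepsilon_n+a\varepsilon_{n-m})t$ to $X$. The $N^2$ integers $bj+ak$ with $0\le j,k<N$ are distinct, because $a/b>N$. Let $S$ be the set of these integers. Partitioning according to the two digits gives (a), with
$$
P(z)=p(z^b)\,p(z^a),\qquad p(w)=1+w+\dots+w^{N-1}.
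$$

Let $\omega=e^{2\pi ib/N}$. By hypothesis $\omega^a\ne1$, so $\omega\ne1$. Put
$$
Q(z)=q(z^b)\,p(z^a),\qquad q(w)=\frac{w^N-1}{w-\omega}.
$$
The polynomial $q$ has degree $N-1$ and vanishes at every $N$th root of unity other than $\omega$. Hence $Q$ is nonzero and has its exponents in $S$. It vanishes at $1$ and at every zero $z$ of $P$ with $z^b\ne\omega$.

If $z^b=\omega$, then $z^N=\omega^{N/b}=1$. Also $z^a\ne1$, because $z^{ab}=\omega^a\ne1$. Thus $p(z^a)=0$, and again $Q(z)=0$. This proves (b), so Proposition 2 applies. $\blacksquare$

Proposition 2 also applies to some digit sets with no arithmetic condition on $\rho$.

**Example 4.** Let the digits $\varepsilon_j$ be independent and uniform on $\{0,1,3\}$. Then, for every $0<\rho<1/4$, the law of $\sum_{j\ge1}\varepsilon_j\rho^j$ has no frame measure.

Indeed, (4) still holds, so partitioning according to $\varepsilon_n$ gives (a) with $t=\rho^n$ and $P(z)=1+z+z^3$. A zero of $P$ on the unit circle would satisfy $|1+z|=1$. This forces $z=e^{\pm2\pi i/3}$, where $P(z)=2+z\ne0$. So $P$ has no zero on the unit circle, and (b) holds with $Q(z)=1-z$.
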